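\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\PP}{\mathrm P}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\case}[1]{\par\smallskip\noindent CASE #1:}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{On the Emde Boas constant of groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $1<n_1\mid n_2\mid n_3$. It is open whether the Emde Boas constant $\nu(G)$ always equals $\mathsf d(G)-1$. We prove $\nu(G)=\nu_2(G)=\mathsf d(G)-1$ if $n_1=2$, if $n_1=4$ and $n_2\notin\{8,12,24\}$, and if $n_1$ is any power of two with $4n_1\mid n_2$. We also determine $\nu(C_{4p^a}\oplus C_{4p^b}\oplus C_{4p^c})$ for all primes $p$, and we deduce new values of the Davenport constant, among them $\mathsf D(C_{8p^a}^3)=24p^a-2$.
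\end{abstract}

\maketitle

\section{Introduction}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$. The largest length $\dd(G)=\mathsf D(G)-1$ of a zero-sum free sequence over $G$ is at least $\dd^*(G)=\sum_{i=1}^r(n_i-1)$. A zero-sum free sequence of length $\dd(G)$ has every nonzero element as a subsequence sum, and the Emde Boas constant describes what a shorter sequence can miss. It is the least integer $\nu(G)$ such that, for each zero-sum free sequence $T$ with $|T|\ge\nu(G)$, the nonzero elements outside $\Sigma(T)$ lie in a coset $\alpha+H$ with $\alpha\notin H$. Asking in addition for $(G:H)=p$, where $p$ is a prime divisor of $|G|$, defines $\nu_p(G)$. By \cite[Section 3]{GY},
\begin{equation}\label{basic}
\dd(G)-1\le\nu(G)\le\nu_p(G)\le\dd(G)\,.
\end{equation}

The invariant goes back to the work of van Emde Boas \cite{Em} on the Davenport constant in rank three, where the equality $\nu_2(G)=\dd(G)-1$ is called Property Q. Gao \cite{Ga} conjectured that $\nu(G)=\dd(G)-1$ for all $G$, and this holds for $p$-groups and for $r\le2$. Geroldinger and Yang proved Property Q for $C_2\oplus C_2\oplus C_{2n}$ \cite[Theorem 4.7]{GY}, using Schmid's classification \cite{Sc11} of the longest minimal zero-sum sequences over these groups. Geroldinger, Wang, and Yang \cite{GWY} then confirmed the conjecture for $G_0\oplus C_{kq}$, where $G_0$ is a $p$-group and $q\ge\dd(G_0)+2$ is a power of $p$. They disproved it for $C_2^3\oplus C_{2n}$ with $n\ge3$ odd, and they asked whether it holds in rank three.

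Suppose that $r=3$. We show that $\dd(G)=\dd^*(G)$ and $\nu(G)=\nu_2(G)=\dd(G)-1$ in each of the following cases.
\begin{itemize}
\item $n_1$ is a power of two, and either $4n_1\mid n_2$, or $n_1=n_2$ and $4n_1\mid n_3$ (Theorem \ref{tower}).
\item $n_1=2$ (Theorem \ref{two}). The case $n_2=2$ is the theorem of Geroldinger and Yang.
\item $n_1=4$ and $n_2\notin\{8,12,24\}$ (Theorem \ref{four}).
\end{itemize}
The last two theorems also give $\nu(G)=\dd(G)-1$ for $G=C_{kp^a}\oplus C_{kp^b}\oplus C_{kp^c}$ with $k\in\{2,4\}$ and $p$ prime. Corollary \ref{eight} yields $\dd(G)=\dd^*(G)$ for $k=8$, and for $n_1=8$ with $n_2\notin\{16,24,48\}$. The closest earlier results on $\dd(G)$ cover $n_1=2$ and $k=2$ \cite{Em,EK}, the groups $C_4^2\oplus C_{4n}$ \cite{Sc11}, the values $k\in\{3,4\}$ (with computer assistance, \cite{PRT}), and $C_n^3$ for $n$ above an unspecified bound \cite{GGWZ}. We do not settle the question for all groups of rank three, nor for all those in which $n_1$ is a power of two.

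No inverse theorem in rank three is needed. In Section \ref{sec3} we construct, for groups of rank two, polynomials of low degree which vanish on the missing sums. In Sections \ref{sec4}--\ref{sec6} we carry this information from $2G$ to $G$. The passage from $2G$ to $G$, and Lemma \ref{length} in particular, is due to van Emde Boas. The polynomials originate in Olson's method \cite{Ol} and are closely related to the separators of Pop, Rad, and \c{T}urca\c{s} \cite{PRT}. Character sums of the kind used in Lemma \ref{equations} occur in \cite[Section 2]{GWY}.

\section{Background on sequences and on polynomial maps}

Let $G$ be a finite abelian group. As in \cite{GY}, sequences are written multiplicatively, $|B|$ and $\sigma(B)$ are the length and the sum of a sequence $B$, and $\Sigma^*(B)=\Sigma(B)\cup\{0\}$ is the set of sums of all its subsequences. Terms are regarded as labelled, so that subsequences are sets of terms. For a zero-sum free sequence $B$ we set
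\[
X(B)=\{x\in G\colon -x\notin\Sigma^*(B)\}=\{x\in G\colon Bx\text{ is zero-sum free}\}\,.
\]
If $x\in X(B)$ and $x'=-\sigma(B)-x$, then $Bxx'$ is a minimal zero-sum sequence and $x'\in X(B)$. We say that $B$ is \emph{extendable} if it divides a zero-sum free sequence of length $\dd(G)$.

\begin{proposition}\label{known}~
\begin{enumerate}
\item If $G$ is a $p$-group, then $\dd(G)=\dd^*(G)$, and the $(\dd(G)+1)$-st power of the augmentation ideal of $\F_p[G]$ is zero.
\item A zero-sum free sequence of length $n-1$ over $C_n$ equals $e^{n-1}$ for a generator $e$. Any $2n-1$ terms from $C_n$ contain $n$ terms with sum zero.
\item If $G$ has rank one or two, then $\dd(G)=\dd^*(G)$ and $\nu(G)=\dd(G)-1$.
\item Let $G=C_m\oplus C_{mn}$ with $m\ge2$. Every minimal zero-sum sequence of length $\dd(G)+1$ has the form $e^{M-1}\prod_{i=1}^N(g-x_ie)$, where $G=\langle e,g\rangle$, $M+N=m+mn$, $x_i\in\Z$, and one of the following holds.
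\begin{enumerate}
\item[(I)] $(e,g)$ is a basis, $\{M,N\}=\{m,mn\}$, $\ord(e)=M$, $\ord(g)=N$, and $\sum x_i\equiv-1\bmod M$.
\item[(II)] $\ord(g)=mn$, $M=sm$ with $s\in[1,n]$, all $x_i\ge0$, $\sum x_i=m-1$, and either $s=1$ or $me=mg$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
For 1 and 2 see \cite{Ol} and \cite[Chapter 5]{GH}, and for 3 see \cite[Theorem 5.8.3]{GH} and \cite[Theorem 3.4.11]{GGZ}. Part 4 is \cite[Theorem 3.2]{Sc10} combined with \cite{GGG,Re}; see also \cite[Chapter 4]{GGZ}.
\end{proof}

Let $A$ be an abelian group and $f\colon A\to\F_p$. We set $(\Delta_yf)(x)=f(x+y)-f(x)$, and we call $f$ a \emph{polynomial of degree at most $j$} if it is annihilated by every product of $j+1$ operators $\Delta_y$. It suffices to test this for $y$ in a generating set. In this case $\Delta_{y_1}\cdots\Delta_{y_j}f$ is a constant, which is symmetric and additive in $y_1,\ldots,y_j$. For a sequence $R$ over $A$, the operator
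\[
(D_Rf)(x)=\sum_{J\subseteq R}(-1)^{|J|}f\big(x+\sigma(J)\big)
\]
lowers the degree by $|R|$. If $q$ is a power of $p$, then $\Delta_y^q=\Delta_{qy}$, whence a polynomial of degree less than $q$ factors through $A/qA$. For odd $p$ we have $2A/2qA\cong A/qA$. Thus polynomials and homomorphisms on $2A$ extend to $A$, and we use these extensions tacitly.

\section{On a polynomial refinement of $\nu_p(G)$}\label{sec3}

\begin{definition}
Let $G$ be a nontrivial finite abelian group and let $p$ be a prime.
\begin{enumerate}
\item A map $f\colon G\to\F_p$ \emph{separates} a zero-sum free sequence $B$ if $f(0)=1$ and $f=0$ on $X(B)$.
\item $G$ has \emph{Property $\PP_k(p)$} if, for all $j\in[0,k]$, every extendable sequence of length $\dd(G)-j$ is separated by a polynomial $G\to\F_p$ of degree at most $j$.
\item $G$ has \emph{Property N} if, for every zero-sum free sequence $T$ of length $\dd(G)-1$, there are a prime $p'$ and a homomorphism $\chi\colon G\to\F_{p'}$ with $\chi=1$ on $X(T)$.
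\end{enumerate}
\end{definition}

By \eqref{basic}, Property N implies $\nu(G)=\dd(G)-1$, and if one may always take $p'=p$, then $\nu_p(G)=\dd(G)-1$. The latter follows from $\PP_1(p)$: if $X(T)\ne\emptyset$, then $T$ is extendable and we take $\chi=1-f$.

\begin{lemma}\label{easy}~
\begin{enumerate}
\item Over a $p$-group $G$, every zero-sum free sequence $B$ is separated by a polynomial $G\to\F_p$ of degree at most $\dd(G)-|B|$.
\item If $q>1$ is a power of $p$ dividing $n$, then $C_n$ has Property $\PP_{q-1}(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Proposition \ref{known}.1, the indicator function $F$ of $\{0\}$ has degree at most $\dd(G)$. Take $D_BF$.

2. If $B=e^{n-1-j}$, then $X(B)=\{e,\ldots,je\}$. Take $f(xe)=(-1)^j\binom{x-1}{j}$, which is well defined modulo $p$ for $j<q$.
\end{proof}

\begin{lemma}\label{height}
Let $q$ be a power of $p$, $j\in[0,q-1]$, $\psi\colon C_q^2\to\Z/q\Z$ an epimorphism, and $R$ a sequence over $C_q^2$ of length $3q-2-j$. Assign to each term $r$ an integer $\eta(r)$ representing $\psi(r)$, and set $\eta(J)=\sum_{r\in J}\eta(r)$. Suppose that $\eta(J)=q$ for every nonempty zero-sum subsequence $J$ of $R$. Then there is a polynomial $f\colon C_q^2\to\F_p$ of degree at most $j$ with $f(0)=1$, which vanishes at each $x$ for which $\eta$ is constant on $\{J\subseteq R\colon x+\sigma(J)=0\}$.
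\end{lemma}

\begin{proof}
The group $\Gamma=\{(x,t)\in C_q^2\times\Z\colon\psi(x)=t+q\Z\}$ is generated by an element $u$ of order $q$ and an element $v$ with $qv=(0,q)$. Define $F\colon\Gamma\to\F_p$ by $F(0,t)=t/q$, and $F(x,t)=0$ for $x\ne0$. Since $\Delta_u^qF=0$ and $\Delta_v^{2q}F=\Delta_{qv}^2F=0$, the degree of $F$ is at most $3q-2$. Therefore
\[
f(x,t)=-\sum_{J\subseteq R}(-1)^{|J|}F\big(x+\sigma(J),t+\eta(J)\big)
\]
has degree at most $j<q$. Hence $\Delta_{qv}f=0$, which means that $f$ depends only on $x$. The choice $t=-q$ shows that $f(0)=1$. If $\eta(J)=h$ whenever $x+\sigma(J)=0$, then the choice $t=-h$ shows that $f(x)=0$; if there is no such $J$, then all summands vanish.
\end{proof}

\begin{theorem}\label{ranktwo}
Let $G=C_m\oplus C_{mn}$ and let $q>1$ be a power of a prime $p$ with $q\mid m$. Then $G$ has Property $\PP_{q-1}(p)$. In particular, $\nu_p(G)=\dd(G)-1$.
\end{theorem}

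\begin{proof}
By Lemma \ref{easy}, we may suppose that $K=qG$ is nontrivial. Let $B$ be extendable of length $\dd(G)-j$ with $j<q$. Then $B$ arises from a sequence $U$ as in Proposition \ref{known}.4 by deleting $a$ copies of $e$ and $b$ of the terms $g_i=g-x_ie$, where $a+b=j+1\le q$. The images of $e,g$ form a basis of $G/K\cong C_q^2$, and $\dd(K)=(M+N)/q-2$.

A \emph{block} is either $e^q$ or a set of $q$ terms $g_i$ with sum in $K$. Any $2q-1$ terms $g_i$ contain a block. In each case below we remove disjoint blocks from $B$. Their sums form a zero-sum free sequence $B_0$ over $K$, and $R$ denotes the remainder. A \emph{representation} of $x\in X(B)$ is a set $J\subseteq R$ with $x+\sigma(J)\in K$; it satisfies $x+\sigma(J)\in X(B_0)$.

\case{1} $a<q$, and $b\le1$ or $N=q$.

We can remove $\dd(K)$ blocks, and then $\Sigma^*(B_0)=K$. Thus the image $\overline R$ of $R$ in $G/K$ is zero-sum free of length $2q-2-j$, and $X(B)$ is mapped into $X(\overline R)$. Lemma \ref{easy}.1 gives the polynomial.

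\smallskip
In the other two cases we remove $\dd(K)-1$ blocks, whence $|R|=3q-2-j$. By Proposition \ref{known}.3, $X(B_0)\subseteq\alpha+H$ for a subgroup $H\subseteq K$ and some $\alpha\notin H$. So the sums of two representations of the same element are congruent modulo $H$. We will define weights $\eta$ which satisfy the hypotheses of Lemma \ref{height} for the image of $R$ in $G/K$, and which are constant on the representations of each $x\in X(B)$. That lemma then completes the proof.

\case{2} $a=q$.

Then $b=0$ and, after renumbering, $R=e^{q-1}g_1\cdots g_q$ with $x_1+\ldots+x_q\equiv-1\bmod q$. The only nonempty subsequence of $R$ with sum in $K$ is $R$ itself. The minimality of $U$ gives $qe\in X(B_0)$, whence $qe\notin H$. Consequently, for distinct $i,l\in[1,q]$ there is at most one integer $c_{il}$ with $|c_{il}|<q$ and $g_i-g_l-c_{il}e\in H$, and it satisfies $c_{il}\equiv x_l-x_i\bmod q$. The \emph{level} of $x\in X(B)$ is the integer $k\in[0,q-1]$ with $x+kg\in\langle e\rangle+K$.

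Suppose that some $x\in X(B)$ has level $k\ge1$. It has exactly one representation $e^{\ell(I)}\prod_{i\in I}g_i$ for each $k$-element set $I\subseteq[1,q]$, and no others. If $I'$ arises from $I$ by replacing $i$ with $l$, then $c_{il}$ exists and equals $\ell(I')-\ell(I)$. For distinct $i,l,h$ we have $c_{il}+c_{lh}=c_{ih}$. To see this, use three sets $I_0\cup\{i\}$, $I_0\cup\{l\}$, $I_0\cup\{h\}$ if $k\le q-2$, and the complements of $\{i\},\{l\},\{h\}$ if $k=q-1$. Hence there are integers $\eta(g_i)$ with $\eta(g_i)-\eta(g_l)=c_{il}$. If there is no such $x$, we start from $\eta(g_i)=-x_i$.

In both situations $\sum\eta(g_i)\equiv1\bmod q$, so by adding the same integer to all $\eta(g_i)$ we obtain $\sum\eta(g_i)=1$. We set $\eta(e)=1$. Modulo $q$ these weights are induced by an epimorphism, and $\eta(R)=q$. Since the $c_{il}$ do not depend on $x$, the weight is constant on the representations of every element of positive level.

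Let $x$ have level $0$. Then $x\notin K$, for otherwise $x$, $\sigma(R)$, and $x+\sigma(R)$ would all lie in $\alpha+H$. So the representations of $x$ are $e^\ell$ and $e^{\ell-1}g_1\cdots g_q$ for some $\ell\in[1,q-1]$, and both have weight $\ell$.

\case{3} $b\ge2$ and $N\ge2q$.

After renumbering, $R=e^{q-1-a}g_1\cdots g_{2q-b}$ and $B_0=(qe)^{M/q-1}\prod_{i=1}^{N/q-2}q(g-y_ie)$, where $qy_i$ is the sum of the integers $x_l$ in the $i$-th block. In type (I), $q(g-ye)\in X(B_0)$ for all $y\in\Z$. In type (II) this holds if $y\ge0$ and $q(y+\sum y_i)<m$. Indeed, a subsequence sum of $B_0\cdot q(g-ye)$ then equals $\xi e+\kappa g$ with $-m<\xi<sm$ and $0\le\kappa<N$. If it vanishes, then $m\mid\xi$ because $(G:\langle g\rangle)=m$. Hence $\xi e=\xi g$ and $0\le\xi+\kappa<mn$, so $\xi=\kappa=0$ and the subsequence is empty. In both types we infer that $qg\notin H$.

For $J\subseteq R$, let $\kappa(J)<2q$ be the number of terms $g_i$ in $J$, and let $\xi(J)$ be the number of terms $e$ minus $\sum_{g_i\in J}x_i$. Then $\sigma(J)=\xi(J)e+\kappa(J)g$, and $\kappa(J)=q$ if $J$ is nonempty with $\sigma(J)\in K$. If $qe\in H$, then $\eta=\kappa$ has the required properties.

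Suppose that $qe\notin H$. Then $q(g-e)\notin X(B_0)$, so $U$ has type (II) and $q\sum y_i=m-q$. It follows that $x_1+\ldots+x_{2q-b}\le q-1$. Thus $|\xi(J)|<q$ for all $J$, and $R$ has more than $q-b$ terms equal to $g$. For two representations $J,J'$ of the same element, the pair $\big(\xi(J)-\xi(J'),\kappa(J)-\kappa(J')\big)$ lies in $\{0,\pm q\}^2$ and differs from $(\pm q,0)$ and $(0,\pm q)$. If it were $(q,q)$, then $\xi(J)>0$, and $e^{\xi(J)}g^{\kappa(J')}$ would be a representation with sum $\sigma(J)-qg$, a contradiction. By symmetry it is not $(-q,-q)$. Therefore $\eta=\xi+\kappa$ has the required properties.
\end{proof}

\section{On groups $G$ with $G/2G\cong C_2^3$}\label{sec4}

Throughout this section $G$ is a finite abelian group, $K=2G$ has Property N, $V=G/K\cong C_2^3$, and $d=\dd(K)$. The \emph{class} $\bar x$ of $x\in G$ is its image in $V$, and a \emph{line} is a set of three nonzero classes with sum zero. A minimal dependent subset of $V$ has at most four elements. So if a set of nonzero classes contains no line, then all its relations have even length, and some linear form equals $1$ on it. We often identify $V$ with the space of subsets of even size of $\Omega=[1,4]$, under symmetric difference. Any given nonzero class may be made to correspond to $\Omega$, and the other six are then the edges of a tetrahedron.

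Let $T$ be zero-sum free over $G$ and let $T_0$ consist of its terms in $K$. We pair off the other terms within their classes until a subsequence $R$ with distinct classes remains. The terms of $T_0$ and the sums of the pairs form a zero-sum free sequence $T'$ over $K$, and we call $(T',R)$ a \emph{reduction} of $T$. With $\delta=d-|T'|$ we have $|T|=2d-2\delta-|T_0|+|R|$. If $J\subseteq R$, and if either $x\in X(T)$, or $x=0$ and $J\ne\emptyset$, then
\begin{equation}\label{descent}
x+\sigma(J)\in K\quad\text{implies}\quad x+\sigma(J)\in X(T')\,.
\end{equation}
Any six terms of $R$ can be labelled $r_{ij}=r_{ji}$ such that $\bar r_{ij}=\{i,j\}$. For $\{i,j,k,l\}=\Omega$ we set $t_i=r_{jk}+r_{jl}+r_{kl}$ and $q_{ij}=q_{kl}=r_{ik}+r_{il}+r_{jk}+r_{jl}$. These seven elements lie in $X(T')$, and
\begin{equation}\label{seven}
t_1+t_2+t_3+t_4=q_{12}+q_{13}+q_{14}\,.
\end{equation}

\begin{lemma}\label{length}
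We have $\dd(G)\le2d+3$, and a zero-sum free sequence of length $2d+3$ has no term in $K$.
\end{lemma}

\begin{proof}
It suffices to show that $|R|\le2\delta+3$, which is clear for $\delta\ge2$. If $\delta=0$, then $X(T')=\emptyset$, so the classes of $R$ are independent. If $\delta=1$ and $|R|\ge6$, then Property N and \eqref{seven} give $4=3$ in a field.
\end{proof}

\begin{proposition}\label{alternative}
Let $T$ be zero-sum free of length $2d+2$, and suppose that no homomorphism $G\to\F_2$ equals $1$ on $X(T)$. Then $T$ has no term in $K$, and one of the following holds for all reductions $(T',R)$.
\begin{enumerate}
\item[(a)] The classes of $R$ are the four nonzero classes outside a line $\Lambda$, and $X(T)$ meets each class of $\Lambda$. If a homomorphism $\chi\colon K\to\F_p$ equals $1$ on $X(T')$, then $p$ is odd, $\chi=1/4$ on the terms of $R$, and $\chi=1/2$ on $X(T)$.
\item[(b)] $|R|=6$, and $X(T)$ meets the class of each term of $R$.
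\end{enumerate}
\end{proposition}

\begin{proof}
Since $X(T)\ne\emptyset$, Lemma \ref{length} shows that neither $T$ nor $X(T)$ meets $K$. Hence $X(T)$ meets each class of some line $\Lambda$, and $|R|=2\delta+2$. If $\delta=0$, then $\Lambda$ meets the plane spanned by the classes of $R$, contrary to \eqref{descent}. If $\delta=2$, we label $R$ as above, so that $\sigma(T)$ has class $\Omega$. The set of classes meeting $X(T)$ is invariant under adding $\Omega$. Thus $\Omega\notin\Lambda$, and (b) follows.

Let $\delta=1$, $R=r_1r_2r_3r_4$, and $\chi=1$ on $X(T')$. Assume first that $\rho=r_1+r_2+r_3\in K$. For $g\in X(T)$, let $g'\in\{g,g+r_4\}$ have its class in $\langle\bar r_1,\bar r_2\rangle$. Then $g'\notin K$, because $\chi$ cannot equal $1$ at $g'$, $\rho$, and $g'+\rho$. If $\bar g'=\bar r_k$, then $2r_k=(g'+r_k)-(g'+\rho-r_k)+\rho$ gives $\chi(2r_k)=1$. As $\bar g$ runs through $\Lambda$, every $k\in[1,3]$ occurs, whence $3=\chi(2\rho)=2$, a contradiction.

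So the classes of $R$ contain no line, and $\sigma(R)\in K$. For $g\in X(T)$ and $J\subseteq R$ with $g+\sigma(J)\in K$, we apply $\chi$ to $g+\sigma(J)$, $g+\sigma(R\setminus J)$, and $\sigma(R)$, and obtain $\chi(2g)=\chi(2\sigma(J))=1$. This excludes $\Lambda=\{\bar r_k,\bar r_l,\bar r_k+\bar r_l\}$. Hence $\Lambda$ avoids the classes of $R$, and $\chi(2r_k+2r_l)=1$ for all $k\ne l$. It follows that $2\chi(2r_k)=1$ for all $k$, which gives (a).
\end{proof}

A zero-sum free sequence $T$ of length $2d+2$ which satisfies (b) will be called \emph{tetrahedral}. For such $T$ we choose $g_{ij}\in X(T)$ of class $\{i,j\}$ with $g_{ij}+g_{kl}=-\sigma(T)$, and we set $u_{ij}=g_{ij}+r_{ij}$ and $s=-\sigma(T')$. The \emph{triples} of $T$ are
\[
(u_{ij},u_{kl},q_{ij})\quad\text{and}\quad(u_{ij},t_i,s-u_{ij}-t_i),\quad\text{where }\{i,j,k,l\}=\Omega\,.
\]
Since $Tg_{ij}g_{kl}$ is a minimal zero-sum sequence, every triple completes $T'$ to a minimal zero-sum sequence of length $d+1$. Any two triples are joined by a chain of triples in which neighbours share a member.

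A \emph{square} for a zero-sum free sequence $B$ is a tuple $(x;y,z)$ with $x\in X(B)\cup\{0\}$ and $x+y,\,x+z,\,x+y+z\in X(B)$. We set $\varepsilon(x)=1$ for $x=0$ and $\varepsilon(x)=0$ otherwise. Note that $(0;y,z)$ is a square if and only if $Byz$ is zero-sum free.

\begin{lemma}\label{forms}
Let $T$ be tetrahedral, and let $\lambda$ be a symmetric bilinear form on $K/2K$ with $\lambda(y,z)=1$ for any two members $y,z$ of a triple.
\begin{enumerate}
\item The rank of $\lambda$ is at least three.
\item There is a square $(x;y,z)$ for $T'$ with $\lambda(y,z)=1$ such that $x$ and $x+z$ are members of triples (in particular, $x\ne0$).
\end{enumerate}
\end{lemma}

\begin{proof}
1. We calculate modulo the radical of $\lambda$. The seven elements in \eqref{seven} are nonzero and have sum zero, so the rank is at least two. Assume that it is two. Then each of the nonzero vectors $\alpha,\beta,\gamma$ occurs an odd number of times among the seven. The two-element set $E_{ij}=\{x\colon\lambda(u_{ij},x)=1\}$ contains $t_i,t_j,q_{ij}$. If $E_{ij}=E_{kl}$, then $u_{ij}=u_{kl}$ and hence $q_{ij}=s$.

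Suppose that the $t_i$ take three values, say $(t_1,t_2,t_3,t_4)=(\alpha,\alpha,\beta,\gamma)$. Then $q_{13}=q_{14}=\alpha\ne q_{12}$, so $\alpha$ occurs four times, a contradiction. Thus we may suppose that no $t_i$ equals $\gamma$, and that $q_{12}=\gamma$. Then $t_1=t_2$ and $t_3=t_4$, whence $q_{12},q_{13},q_{14}$ are distinct. If $t_1\ne t_3$, then $E_{13}=E_{24}$ and $E_{14}=E_{23}$. If $t_1=t_3$, then $E_{ij}=E_{kl}$ whenever $q_{ij}\ne t_1$. In both cases two of $q_{12},q_{13},q_{14}$ equal $s$, a contradiction.

2. Assume the contrary, and set $y=g_{12}-r_{12}$. The sums $t_3,t_4,q_{13},q_{14}$ involve $r_{12}$, so $(t_3;y,q_{13}-t_3)$ and $(t_4;y,q_{14}-t_4)$ are squares by \eqref{descent}. From
\[
2r_{34}=t_1+t_2-q_{12}=(q_{13}-t_3)+(q_{14}-t_4)
\]
we obtain $\lambda(u_{12},2r_{34})=1$ and $\lambda(y,2r_{34})=0$. Hence $\lambda(2r_{12},2r_{34})=1$, and likewise $\lambda(2r_{ij},2r_{kl})=1$ for all opposite edges. The image $w$ of $2r_{ij}+2r_{kl}$ in $K/2K$ does not depend on the pair of edges. So the additive map $v\mapsto\lambda(v,v+w)$ equals $1$ at $2r_{12}$, $2r_{13}$, and $2r_{23}$, although their sum $2t_4$ lies in $2K$.
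\end{proof}

\begin{lemma}\label{equations}
Let $B$ be zero-sum free over $G$ of length $2d+1$ with no term in $K$, and let $(B',R)$ be a reduction, so that $|R|=2\delta+1$. Suppose that $p$ is odd and that $B'$ is separated by a polynomial $f\colon K\to\F_p$ of degree at most $\delta$.
\begin{enumerate}
\item Let $\delta\ge1$ and $\sigma(B)\notin K$. There are an identification of $V$ in which $\sigma(B)$ has class $\Omega$, and elements $m_1,\ldots,m_4\in\F_p$, such that every square $(x;y,z)$ for $B$ with $\bar y\cap\bar z\ne\emptyset$ satisfies
\begin{equation}\label{meq}
\sum_{k\in\bar y\cap\bar z}(-1)^{|\bar x\cap\{k\}|}\,m_k=\varepsilon(x)\,.
\end{equation}
If $m_1+\ldots+m_4=1$, then there is a homomorphism $\theta\colon G\to\F_p$ such that $\theta(y)=1$ for every square $(0;y,z)$ with $\bar z\ne\emptyset$ and $\bar y\in\{\bar z,\Omega\}$.
\item Let $\sigma(B)\in K$, and let $\mathcal L$ be the set of lines of the form $\{\bar y,\bar z,\bar y+\bar z\}$, where $(0;y,z)$ is a square for $B$. Then some nonzero class lies on no line of $\mathcal L$. For $\delta=3$ and $K\cong C_6$, this holds without assuming that $f$ exists.
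\end{enumerate}
\end{lemma}

\begin{proof}
Considering the sum of the classes of $R$, we see that $\delta\in\{1,2\}$ in 1 and $\delta\in\{1,3\}$ in 2.

\case{1} $\delta=1$.

Let $R=b_1b_2b_3$ and $\chi=1-f$. If $\sigma(B)\notin K$, then we identify $\bar b_k$ with $\{k,4\}$, and we set $m_k=2\chi(b_k)$ for $k\le3$ and $m_4=0$. By \eqref{descent},
\[
\varepsilon(x)=1-\chi(x)-\tfrac12\sum_{k\in\bar x}m_k\quad\text{for all }x\in X(B)\cup\{0\}\,.
\]
The alternating sum over the vertices of a square gives \eqref{meq}, and we may take $\theta=2\chi$. If $\sigma(B)\in K$, then $\chi(b_1+b_2+b_3)=1$, so $2\chi(b_k)\ne1$ for some $k$. As in the proof of Proposition \ref{alternative}, $X(B)$ misses the class $\bar b_k$, which therefore lies on no line of $\mathcal L$.

\smallskip
Now let $\delta\ge2$. We set $\mu(v_1,\ldots,v_\delta)=(-2)^\delta\Delta_{v_1}\cdots\Delta_{v_\delta}f$. Given a square $(x;y,z)$, let $W=Ryz$, and for a linear form $\varphi$ on $V$ let $W_\varphi$ be the set of terms $v$ with $\varphi(\bar v)=1$. For $J\subseteq W$, the value $f(x+\sigma(J))$ is a linear combination of the functions $(-1)^{|J\cap I|}$ with $I\subseteq W$ and $|I|\le\delta$, and for $|I|=\delta$ the coefficient is $4^{-\delta}\mu(I)$. Since $R$ spans $V$, there are $4^\delta$ sets $J$ with $x+\sigma(J)\in K$. The sum of $(-1)^{|J\cap I|}$ over these $J$ is $4^\delta(-1)^{\varphi(\bar x)}$ if $I=W_\varphi$ for some $\varphi$, and it is zero otherwise. By \eqref{descent}, $f(x+\sigma(J))=0$ for these $J$, unless $x=0$ and $J=\emptyset$. Summing $(-1)^{|J\cap I|}f(x+\sigma(J))$, we obtain
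\begin{equation}\label{fourier}
\varepsilon(x)=\sum_{\varphi\colon|I\sd W_\varphi|=\delta}(-1)^{\varphi(\bar x)}\mu(I\sd W_\varphi)\quad\text{if }|I\sd W_\varphi|\ge\delta\text{ for all }\varphi\,.
\end{equation}

\case{2} $\delta=2$.

One term $w$ of $R$ has the class $\Omega$ of $\sigma(B)$, and the other four classes form a $4$-cycle of the tetrahedron. Let $I_k$ consist of the two terms of this cycle at the vertex $k$, and set $m_k=\mu(I_k)$. Let $\varphi_k(v)=|v\cap\{k\}|$, so that $R\cap W_{\varphi_k}=\{w\}\cup I_k$. For fixed $k$, the nonzero linear forms are $\varphi_k$, $\varphi_l$, and $\varphi_k+\varphi_l$ with $l\ne k$.

Take $I=I_k$ with $k\in\bar y\cap\bar z$. Then $I\sd W_{\varphi_k}=\{w,y,z\}$, and $I\sd W_{\varphi_l}$ contains $w$ and $I_k\sd I_l$. The set $I\sd W_{\varphi_k+\varphi_l}$ consists of $I_l$ and of those of $y,z$ whose class does not contain $l$. Thus \eqref{fourier} gives \eqref{meq}.

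Next take $x=0$ and $I=\{w,y\}$. If $\bar y=\bar z$, then $|I\sd W_\varphi|\ge3$ for all $\varphi\ne0$, whence $\mu(w,y)=1$. If $\bar y=\Omega$, then the same inequality holds except that $I\sd W_{\varphi_k}=I_k$ for $k\notin\bar z$. Hence $\mu(w,y)+\sum_{k\notin\bar z}m_k=1$. If $\bar z\ne\emptyset$ and $m_1+\ldots+m_4=1$, then the last sum vanishes by \eqref{meq}. So we may take $\theta=\mu(w,\cdot)$.

\case{3} $\delta=3$.

By the dual of the remark opening this section, it suffices to show that $\mathcal L$ does not contain three lines $\ell,\ell',\ell''$ through one class. Assume that it does. We identify a line with the corresponding three terms of $R$. Let $(0;y,z)$ be a square giving $\ell$, and let $I$ be a line. For $\varphi\ne0$, the set $R\cap(I\sd W_\varphi)$ is $R$ if $\varphi$ vanishes on $I$, and it is a line otherwise. Moreover, $I\sd W_\varphi$ contains $y$ or $z$ unless $\varphi$ vanishes on $\ell$. So \eqref{fourier}, for $I=\ell$ and for $I=\ell'$, gives $\mu(\ell)=1$ and $\mu(\ell')+\mu(\ell'')=1$. By symmetry $\mu(\ell')=\mu(\ell'')=1$, a contradiction.

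Finally, let $K\cong C_6$. Any two of $y$, $z$, $-\sigma(B)-y-z$ extend $B$ to a zero-sum free sequence. Form the seven elements in \eqref{seven} from the terms of $R$ outside $\ell\cap\ell'$. Each of them is a sum which avoids two classes of one of $\ell,\ell',\ell''$. Together with two pair sums from these classes, it extends $B'$ to a zero-sum free sequence of length $5$. By Proposition \ref{known}.2, $B'=e^2$ and all seven elements equal $e$, contrary to \eqref{seven}.
\end{proof}

For the prime $2$, polynomials can be carried from $K$ to $G$ directly.

\begin{proposition}\label{lift}
If $K$ has Property $\PP_3(2)$ and $\dd(G)=2d+3$, then $G$ has Property $\PP_3(2)$.
\end{proposition}

\begin{proof}
Let $S$ be zero-sum free of length $2d+3$, let $B$ be a subsequence of length $2d+3-j$ with $j\le3$, and let $(B',R)$ be a reduction of $B$. By Lemma \ref{length}, $|R|=2\delta+3-j\le7$, whence $\delta\le3$. The $2\delta+3$ terms of $S$ outside the pairs contain $\delta$ disjoint nonempty subsequences with sum in $K$. Indeed, by removing further pairs we reduce to three, five, or seven distinct classes; five contain a line, and seven split into a line and its complement. Thus $B'$ is extendable, and it is separated by a polynomial $K\to\F_2$ of degree at most $\delta$.

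Let $F$ be its extension by zero to $G$. The group $G$ is generated by $K$ and three elements $e_k$, and $\Delta_{e_k}^2=\Delta_{2e_k}$. So a product of $2\delta+4$ operators attached to these generators contains $\delta+1$ operators $\Delta_y$ with $y\in K$, and it annihilates $F$. Hence $D_RF$ has degree at most $2\delta+3-|R|=j$, and it separates $B$ by \eqref{descent}.
\end{proof}

\begin{theorem}\label{tower}
Let $G_0=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where $1<n_1\mid n_2\mid n_3$ and $n_1$ is a power of two. Suppose that $4n_1\mid n_2$, or that $n_1=n_2$ and $4n_1\mid n_3$. Then $\dd(G_0)=\dd^*(G_0)$ and $\nu(G_0)=\nu_2(G_0)=\dd(G_0)-1$.
\end{theorem}

\begin{proof}
The group $n_1G_0$ satisfies $\dd=\dd^*$, and it has Property $\PP_3(2)$ by Theorem \ref{ranktwo} or Lemma \ref{easy}.2. If $G=2^kG_0$ with $2^k<n_1$, then $\dd^*(G)=2\dd^*(2G)+3$. So both properties pass from $2G$ to $G$ by Lemma \ref{length} and Proposition \ref{lift}.
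\end{proof}

\section{On groups of the form $C_{2a}\oplus C_{2b}\oplus C_{2c}$}

We keep the notation of Section \ref{sec4}. The next proposition excludes the alternatives of Proposition \ref{alternative} by means of quadratic polynomials.

\begin{proposition}\label{exclude}~
\begin{enumerate}
\item If $K$ has Property $\PP_2(p)$ for some $p$, or if $K\cong C_2\oplus C_{2n}$ with $n\ge2$, then there is no tetrahedral sequence over $G$.
\item If $K$ has rank at most two and Property $\PP_2(p)$, where $p$ is odd and $d\not\equiv-3\bmod p$, then alternative (a) of Proposition \ref{alternative} does not occur.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Assume that $T$ is tetrahedral, so that $T'$ is extendable of length $d-2$. Suppose that it is separated by a polynomial $f\colon K\to\F_p$ of degree at most two. If $p=2$, then $\lambda(y,z)=\Delta_y\Delta_zf$ equals $\varepsilon(x)$ for every square $(x;y,z)$, contrary to Lemma \ref{forms}.2. If $p$ is odd, we apply Lemma \ref{equations}.1 to $B=Ty^{-1}$, where $y$ is a term of $R$. In the identification given there, $\bar y$ is an edge, say $\{1,2\}$, and $X(T)$ meets all nonzero classes except $\{3,4\}$. Choosing $z\in X(T)$ in the classes $\{1,3\}$, $\{2,3\}$, $\{1,2\}$, we get $m_1=m_2=m_1+m_2=1$, a contradiction.

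Let $K\cong C_2\oplus C_{2n}$. By Lemma \ref{forms}.1, it suffices to find a symmetric bilinear form on $K/2K\cong C_2^2$ with $\lambda(y,z)=1$ for all squares $(0;y,z)$ for $T'$. By Property $\PP_1(2)$, an extendable sequence has no term in $2K$. Pairing the terms of $T'$ modulo $2K$ therefore leaves zero or two terms. In the first case the $n-1$ pair sums give $X(T')\cap2K=\emptyset$, and we take the nonzero alternating form.

In the second case let $b_1,b_2$ be the remaining terms. For $x\in K$ define $J_x\subseteq\{b_1,b_2\}$ by $x+\sigma(J_x)\in2K$. By Proposition \ref{known}.2, only one element $e\in2K$ extends the $n-2$ pair sums to a zero-sum free sequence. Hence $x=e-\sigma(J_x)$ for all $x\in X(T')$, and $e=2\sigma(J_y\cap J_z)$ for every square $(0;y,z)$. So the sets $J_y\cap J_z$ are nonempty, and at most two different ones occur. Thus some $Z\subseteq\{b_1,b_2\}$ meets each of them in an odd number of terms, and we take $\lambda(y,z)=|J_y\cap J_z\cap Z|$.

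2. Assume that $T$ satisfies (a). Each $T'$ is extendable because $\sigma(R)\in X(T')$. If $T$ has a term $y$ with $\bar y\in\Lambda$, then Lemma \ref{equations}.1 applies to $B=Ty^{-1}$ with $\delta=2$ and $\bar y=\Omega$. The line $\Lambda$ consists of $\Omega$ and two opposite edges, and the sum of the $m_k$ over each of these three sets is $1$, a contradiction. So $T$ meets only four classes, each in an odd number of terms.

We claim that terms of the same class are equal in $E=G/pG$, a space of dimension at most two. Let $y_1,y_2,y_3$ be terms from one class and let $r_1,r_2,r_3$ be terms from the other three classes, one from each. Pair off the remaining terms, let $f$ be a polynomial of degree at most two separating the sequence $B'$ of the pair sums, and set $\beta(x,x')=\Delta_x\Delta_{x'}f$. For $i\ne j$, the homomorphism $\beta(y_i+y_j,\cdot)$ equals $1$ on $X\big(B'(y_i+y_j)\big)$, whence it equals $1/4$ on the other four chosen terms. It follows that
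\begin{equation}\label{eighth}
\beta(y_i,y_j)=\beta(y_i,r_k)=1/8\quad\text{for all $i\ne j$ and all $k$}\,.
\end{equation}
The six terms cannot all be congruent modulo a subspace consisting of periods of $f$. Otherwise $f(2y_1)=f(4y_1)=f(6y_1)=0$, and $\Delta_{2y_1}^3f=0$ would give $f(0)=0$.

Assume that $y_1\ne y_2$ in $E$. If $\beta$ has rank one, then by \eqref{eighth} the six terms are congruent modulo its radical, which is spanned by $y_1-y_2$. The function $\Delta_{y_1-y_2}f$ is constant and vanishes at $y_2+y_3$. So $y_1-y_2$ is a period, which we have just excluded. Hence $\beta$ has rank two, $(y_1,y_2)$ is a basis of $E$, and \eqref{eighth} gives $y_3=r_1=r_2=r_3$ in $E$. As these four terms were arbitrary, the $2d$ terms of $T(y_1y_2)^{-1}$ are equal in $E$. Since $\dim E=2$, we have $d\ge4$, so all six terms can be chosen among them. This contradiction proves the claim.

Let $\chi\colon K\to\F_p$ equal $1$ on $X(T')$. By the claim, $\chi=1/4$ on all terms of $T$. Since $-\sigma(T)$ is a sum of two elements of $X(T)$, we obtain $(2d+2)/4=-1$, that is, $d\equiv-3\bmod p$.
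\end{proof}

\begin{theorem}\label{two}
Let $G=C_{2a}\oplus C_{2b}\oplus C_{2c}$ with $a\mid b\mid c$, where $a=1$ or $c$ is a prime power. Then $G$ has Property N and $\nu(G)=\dd(G)-1=\dd^*(G)-1$. If $a=1$, then $\nu_2(G)=\dd(G)-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{easy}.1, we may suppose that $G$ is not a $2$-group. If $c$ is a power of $p$, then $K=2G$ has Property $\PP_2(p)$. Let $a=1$. Every integer greater than two has a prime power divisor $q\ge3$. So, by Theorem \ref{ranktwo} and Lemma \ref{easy}.2, $K$ has $\PP_2(p)$ for some $p\mid b$ if $b\ge3$, and for some $p\mid c$ if $b=1$; accordingly, $d\equiv-2$ or $d\equiv-1\bmod p$. If $b=2$, then $K$ has $\PP_1(2)$.

In all cases $K$ has Property N and $\dd^*(G)=2d+3$, whence $\dd(G)=\dd^*(G)$ by Lemma \ref{length}. By Proposition \ref{exclude}.1, alternative (b) of Proposition \ref{alternative} does not occur. In alternative (a), $2\chi$ equals $1$ on $X(T)$, so $G$ has Property N. If $a=1$, then (a) is excluded by $\PP_1(2)$ or by Proposition \ref{exclude}.2.
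\end{proof}

\section{On groups of the form $C_{4a}\oplus C_{4b}\oplus C_{4c}$}\label{sec6}

For these groups we have no quadratic polynomials on $2G$ at our disposal. Their role is taken over by the equations of Lemma \ref{equations}.

\begin{proposition}\label{main}
Let $G$ be as in Section \ref{sec4}, $K=2G$, and $L=4G$. Suppose that $K/L\cong C_2^3$ and $\dd(K)=2\dd(L)+3$. If $L$ has Property $\PP_3(p)$ for an odd prime $p$, or if $L\cong C_6$, then there is no tetrahedral sequence over $G$.
\end{proposition}

\begin{proof}
Assume that $T$ is tetrahedral and set $B=T'$. We apply Lemmas \ref{length} and \ref{equations} to the pair $(K,L)$, with $p=3$ if $L\cong C_6$. From now on, classes are taken in $K/L$. By Lemma \ref{length}, the terms of $B$ and the members of all triples have nonzero classes. Let $(B',R)$ be a reduction of $B$. The proof of Proposition \ref{lift} shows that $B'$ is extendable, so Lemma \ref{equations} is applicable.

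If $\sigma(B)\in L$, then the classes of each triple form a line, and some nonzero class lies on none of these lines. The alternating form whose radical is spanned by that class contradicts Lemma \ref{forms}.1.

So we may suppose that $\sigma(B)$ has class $\Omega$. The three classes of a triple have sum $\Omega$. Either they are the three edges at a vertex $k$, in which case we call the triple a \emph{star} of \emph{type} $\{k\}$; or they are $\Omega,v,v$ for a nonzero class $v$, in which case the triple has \emph{type} $v$. The type is the intersection of the classes of any two members. For $Z\subseteq\Omega$ we consider the form
\[
\lambda_Z(y,z)=|\bar y\cap\bar z\cap Z|\bmod2\,.
\]
It satisfies the hypothesis of Lemma \ref{forms} if $Z$ meets all occurring types in an odd number of points. Its rank is at most two unless $|Z|=3$.

Taking $Z=\Omega$, we see that some triple is not a star, and hence that $X(B)$ meets the class $\Omega$. By \eqref{descent}, this implies $\delta\ge1$. Let $m_1,\ldots,m_4$ be as in Lemma \ref{equations}.1. Then
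\begin{equation}\label{types}
\sum_{k\in v}m_k=1\quad\text{for every occurring type }v\,.
\end{equation}
We distinguish three cases.

\case{1} No triple is a star, and the type $\Omega$ occurs.

The homomorphism $\theta$ of Lemma \ref{equations}.1 equals $1$ on all members of all triples, contrary to \eqref{seven}.

\case{2} No triple is a star, and the type $\Omega$ does not occur.

We write $t_i$ and $q_{ij}$ for the classes of these elements; the seven classes are nonzero and have sum zero. Each triple has exactly one member of class $\Omega$. Looking at the triples containing $u_{ij}$ or $u_{kl}$, we see that each splitting $\{i,j\},\{k,l\}$ of the indices satisfies one of the following.
\begin{itemize}
\item[(i)] $q_{ij}=\Omega$, and $t_1,\ldots,t_4\in\{\Omega,v\}$ for some class $v$.
\item[(ii)] $q_{ij}\ne\Omega$, one of the sets $\{t_i,t_j\}$, $\{t_k,t_l\}$ avoids $\Omega$, and the other lies in $\{\Omega,q_{ij}\}$.
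\end{itemize}
If three of the $t_i$ equal $\Omega$, then (i) always holds, and the fourth is zero. If exactly two do, say $t_1=t_2=\Omega$, then $q_{13}=q_{14}=\Omega$ and $t_3=t_4$, whence $q_{12}=0$. Thus at most one $t_i$ equals $\Omega$.

If all $t_i$ lie in $\{\Omega,v\}$ for some $v\ne\Omega$, then so do all $q_{ij}$, and the seven classes cannot have sum zero. Hence (ii) always holds. If one $t_i$ equals $\Omega$, say $t_4$, then $q_{i4}=t_i$ for $i\in[1,3]$, whence $t_4=0$. If none does, then each splitting has a pair of indices $i,j$ with $t_i=t_j=q_{ij}$. So three of the $t_i$ coincide with all $q_{ij}$, and the fourth is zero. This is a contradiction.

\case{3} Some triple is a star.

Since the triples are joined by chains, some star shares a member with a triple that is not a star. After renumbering the vertices, their types are $\{1\}$ and $\{1,2\}$. Hence $m_1=1$ and $m_2=0$. By \eqref{types}, the only further types that can occur are
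\[
\begin{array}{llll}
\{k\},\ \{2,k\}&\text{if }m_k=1,\qquad&\{1,k\}&\text{if }m_k=0\quad(k\in\{3,4\}),\\
\{3,4\}&\text{if }m_3+m_4=1,\qquad&\Omega&\text{if }m_3+m_4=0\,.
\end{array}
\]
If $1\notin\{m_3,m_4\}$, we take $Z=\{1,3\}$ for $m_3+m_4=1$, and $Z=\{1\}$ otherwise. If $m_3=1$ and $m_4\ne\pm1$, we take $Z=\{1,3\}$. In these situations $\lambda_Z$ contradicts Lemma \ref{forms}.1. By symmetry, it remains to consider $(m_1,m_2,m_3,m_4)=(1,0,1,\pm1)$.

Now $Z=\{1,3,4\}$ meets all occurring types in an odd number of points. Let $(x;y,z)$ be the square given by Lemma \ref{forms}.2, so that $|\bar y\cap\bar z\cap Z|$ is odd. If this number is $1$, then \eqref{meq} reads $\pm1=0$. Thus it is $3$, and $\bar y=\bar z=\Omega$. The classes $\bar x$ and $\bar x+\Omega$ occur in triples, so they are opposite edges, and by \eqref{meq} the sums of the $m_k$ over these edges agree. Since $1\ne1+m_4$, the edges are $\{1,3\}$ and $\{2,4\}$, and $m_4=2\ne1$. But a triple with a member of class $\{2,4\}$ has type $\{2\}$, $\{4\}$, or $\{2,4\}$, and each of these violates \eqref{types}.
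\end{proof}

\begin{theorem}\label{four}
Let $G=C_{4a}\oplus C_{4b}\oplus C_{4c}$ with $a\mid b\mid c$, and suppose that
\begin{equation}\label{cond}
a=1\text{ and }b\notin\{2,3,6\},\qquad\text{or}\qquad c\text{ is a prime power}\,.
\end{equation}
Then $G$ has Property N and $\nu(G)=\dd(G)-1=\dd^*(G)-1$. If $a=1$, then $\nu_2(G)=\dd(G)-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{easy}.1, we may suppose that $L=4G$ is nontrivial. By Theorem \ref{two}, $K=2G$ has Property N and $\dd(K)=\dd^*(K)=2\dd(L)+3$. Lemma \ref{length} gives $\dd(G)=\dd^*(G)=2\dd(K)+3$.

An integer which does not divide $6$ has a prime power divisor $q\ge4$. So, by Lemma \ref{easy} and Theorem \ref{ranktwo}, either $L\cong C_6$ or $L$ has Property $\PP_3(p)$ for some $p$. If $p=2$, then we apply Proposition \ref{lift} twice. Otherwise, Proposition \ref{main} excludes alternative (b) of Proposition \ref{alternative}, whence $G$ has Property N. If $a=1$, then $\nu_2(K)=\dd(K)-1$ by Theorem \ref{two}, and this excludes alternative (a) as well.
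\end{proof}

\begin{corollary}\label{eight}
If $a\mid b\mid c$ satisfy \eqref{cond}, then $\mathsf D(C_{8a}\oplus C_{8b}\oplus C_{8c})=8(a+b+c)-2$.
\end{corollary}

\begin{proof}
Let $G=C_{8a}\oplus C_{8b}\oplus C_{8c}$. Theorem \ref{four} and Lemma \ref{length} give $\dd(G)\le2\dd(2G)+3=\dd^*(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Em} P. van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{EK} P. van Emde Boas and D. Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{Ga} W. Gao, \emph{On Davenport's constant of finite abelian groups with rank three}, Discrete Math. \textbf{222} (2000), 111--124.

\bibitem{GGG} W. Gao, A. Geroldinger, and D.J. Grynkiewicz, \emph{Inverse zero-sum problems III}, Acta Arith. \textbf{141} (2010), 103--152.

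\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang, and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GGZ} A. Geroldinger, D.J. Grynkiewicz, and Q. Zhong, \emph{Combinatorial Factorization Theory}, American Mathematical Society, 2026.

\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{GWY} A. Geroldinger, G. Wang, and W. Yang, \emph{On a classical zero-sum invariant II: Disproof of a long-standing conjecture}, arXiv:2609.17127.

\bibitem{GY} A. Geroldinger and W. Yang, \emph{On a classical zero-sum invariant}, arXiv:2608.19090.

\bibitem{Ol} J.E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{PRT} C.G. Pop, G.C. Rad, and G.C. \c{T}urca\c{s}, \emph{Integral zero-sum incidence identities and Davenport constants in rank three}, arXiv:2611.20197.

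\bibitem{Re} C. Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, PhD thesis, University of Rostock, 2010.

\bibitem{Sc10} W.A. Schmid, \emph{Inverse zero-sum problems II}, Acta Arith. \textbf{143} (2010), 333--343.

\bibitem{Sc11} W.A. Schmid, \emph{The inverse problem associated to the Davenport constant for $C_2\oplus C_2\oplus C_{2n}$, and applications to the arithmetical characterization of class groups}, Electron. J. Combin. \textbf{18} (2011), Paper 33.

\end{thebibliography}

\end{document}
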